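\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{No Scalar Hair for Slowly Rotating and for Static Charged Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

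\begin{abstract}
We prove that a slowly rotating black hole coupled to invariant scalar fields, with arbitrary target and arbitrary nonnegative potential, is a Kerr black hole. The bound on the rotation is universal, and neither the fields nor the metric are assumed to be close to the Kerr solution. The proof rests on a comparison formula along the level sets of the Green's function of the orbit surface and on the level sets of a drift--harmonic function. We also classify, with no spatial symmetry, the static electrically charged systems whose matter has nonpositive mean pressure and charge density bounded by the energy density.
\end{abstract}
\maketitle

\section{Scalar hair and the main theorems}

Let $(\mathcal T,h)$ be a Riemannian manifold and $V:\mathcal T\to[0,+\infty)$ a smooth function. The Einstein equations for a four--dimensional spacetime coupled to a $\mathcal T$--valued field $\phi$ are
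\begin{equation}\label{ES}
\Ric_{\mathbf g}=\phi^*h+V(\phi)\,\mathbf g\,.
\end{equation}
The \emph{no--scalar--hair conjecture} predicts that $\phi$ is constant outside a stationary black hole whose symmetries it shares. We first describe the rotating black holes that we consider. We write $\Pi=[0,+\infty)\times[0,\pi]$, with coordinates $(x,\theta)$, and a prime stands for $\pa_x$.

\begin{definition}\label{defrot}
A \emph{rotating black hole} is a solution of~\eqref{ES} of the form
\begin{equation}\label{metric}
\mathbf g=-e^{2n}dt^2+e^{2u}(d\varphi-\omega\,dt)^2+e^{2\nu}(dx^2+d\theta^2)\,,
\end{equation}
where $n,u,\nu,\omega,\phi$ depend only on $(x,\theta)$ and satisfy the following conditions.
\begin{itemize}
\item[$(a)$] $n-\log\sinh x$, $u-\log\sin\theta$, $\nu$, $\omega$, $\phi$ are smooth on $\Pi$, with zero normal derivative on its sides. On the horizon $\{x=0\}$, the function $\omega$ is a constant $\Omega$. On the axis $\{\sin\theta=0\}$, we have $\nu=u-\log\sin\theta$.
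\item[$(b)$] There are $b>0$ and $m,J\in\mathbb R$ such that, as $\mathsf r=be^x/2\to+\infty$, each of $-n$, $u-\log(\mathsf r\sin\theta)$ and $\nu-\log\mathsf r$ equals $m/\mathsf r+o(\mathsf r^{-1})$, while $\omega=2J/\mathsf r^3+o(\mathsf r^{-3})$. The expansions are uniform in $\theta$ and can be differentiated once in $x$ and $\theta$.
\end{itemize}
\end{definition}

This is the usual quasi--isotropic description~\cite{Bar} of a stationary, axisymmetric, asymptotically flat exterior with a connected nondegenerate horizon; the block form of~\eqref{metric} comes from the circularity theorem~\cite[Section 6]{Heu96}. The numbers $m$, $J$, $\Omega$ are the mass, the angular momentum and the angular velocity of the horizon. One always has $\Omega J\ge0$, and for the Kerr metrics $2\Omega J=m-\sqrt{m^2-J^2/m^2}$.

\begin{theorem}[Slowly rotating black holes]\label{thmrot}
There is a universal constant $\varepsilon_0>0$ such that, for every target $(\mathcal T,h)$ and every potential $V\ge0$, a rotating black hole with
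$$\Omega J\le\varepsilon_0\,m$$
is a Kerr exterior, and $\phi$ is constantly equal to a zero of $V$.
\end{theorem}

Nothing is assumed about the size of $\phi$ or the distance of $\mathbf g$ from the Kerr family. The theorem falls short of the full conjecture, since we do not exclude hair on rapidly rotating black holes. For these we only prove a bound, Remark~\ref{allspin}. In the presence of an electric field and in the absence of rotation, we obtain a complete answer, with no spatial symmetry.

\begin{definition}\label{defstat}
A \emph{static system} is a connected, complete Riemannian $3$--manifold $(M,g)$ with compact, totally geodesic, possibly empty boundary, together with smooth functions $N,\psi,\rho,\sigma$ and a smooth symmetric tensor $S$, with trace $P$, such that:
\begin{itemize}
\item[$(a)$] $N>0$ in the interior, $N=0$ on $\pa M$, and $\E=\na\psi/N$ is smooth up to $\pa M$;
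\item[$(b)$] the Einstein--Maxwell equations hold for $-N^2dt^2+g$, that is,
\begin{gather}
\RR=2|\E|^2+16\pi\rho\,,\qquad \Delta N=N\big(|\E|^2+4\pi(\rho+P)\big)\,,\qquad \dv\E=4\pi\sigma\,,\label{EM}\\
\Ric=\na^2N/N-2\E^\flat\otimes\E^\flat+|\E|^2g+8\pi S+4\pi(\rho-P)g\,;\label{EMRic}
\end{gather}
\item[$(c)$] one end of $M$ is asymptotically flat of order greater than $1/2$, with coordinates $y$ and ADM mass $m$, and on it $N=1-m/|y|+o_1(|y|^{-1})$, $\psi=-Q/|y|+o_1(|y|^{-1})$ and $\rho=O(|y|^{-3-\alpha})$, for some $Q\in\mathbb R$ and $\alpha>0$.
\end{itemize}
\end{definition}

Here $\rho$, $\sigma$, $S$ are the energy density, charge density and stress of the matter, and $o_1$ means that the expansion can be differentiated once. The expansion of $N$ expresses the usual equality of the Komar and ADM masses. Nothing is required on the other ends, so degenerate horizons are allowed.

\begin{theorem}[Static charged systems]\label{thmstat}
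If a static system satisfies $\rho\ge|\sigma|$ and $P\le0$, then $S=0$ and one of the following holds.
\begin{enumerate}
\item $m>|Q|$, $\rho=\sigma=0$ and the system is a Reissner--Nordstr\"om exterior.
\item $m=|Q|$, $\pa M$ is empty and the system is of Majumdar--Papapetrou type: $N^2g$ is flat, $\psi=\pm(N-1)$ and $\sigma=\pm\rho$.
\end{enumerate}
\end{theorem}

These statements compare with the earlier ones as follows.
\begin{itemize}
\item[$\circ$] For rotating black holes, scalar hair was excluded when $\phi\,V'(\phi)\ge0$, by the argument of Bekenstein~\cite{Bek72}, when $V$ is convex~\cite{SF}, and when $V=0$ and the target is arbitrary~\cite[Section 7]{Heu96}. For an arbitrary $V\ge0$, the theorems of Heusler~\cite{Heu92}, Sudarsky~\cite{Sud} and Bekenstein~\cite{Bek95} require spherical symmetry, and its removal was posed as an open problem in~\cite{Heu95}. We know of no earlier result for such potentials with $J\ne0$. The invariance of $\phi$ cannot be dropped, as the solutions of Herdeiro and Radu show~\cite{HR}.
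\item[$\circ$] A neutral, minimally coupled field $\phi$ has $8\pi\rho=|\na\phi|^2/2+V$ and $8\pi P=-|\na\phi|^2/2-3V$. For these fields, Theorem~\ref{thmstat} removes spherical symmetry from the charged no--hair theorem of Mayo and Bekenstein~\cite{MB}. We claim no novelty for static scalar fields with $\psi=0$: then $N$ is superharmonic and one can appeal to Bray's mass--capacity inequality~\cite{Bray}. That argument fails as soon as $\E\ne0$.
\item[$\circ$] Without matter, the alternative of Theorem~\ref{thmstat} is the classical one~\cite{BM,Mas,CT}. With $S=0$, the theorem says that a static dust with $|\sigma|\le\rho$ is extremal, has charge of one sign, and cannot coexist with a nondegenerate black hole.
\end{itemize}

Our approach to the static case draws on the work of Mantegazza and Oronzio~\cite{MO}. To a vector field $X$ on a $3$--manifold they associate
$$\RR_X=\RR+2\dv X-|X|^2/2\,,\qquad \mathcal L_X=\Delta-\na_X/2\,,\qquad m_X=m+\frac1{8\pi}\int_{S_\infty}\!X\,,$$
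the last term being the flux of $X$ at infinity. They show that $\RR_X\ge0$ implies $m_X\ge0$, under a topological condition, by comparing the two limits of a quantity that is monotone along the level sets of a Green's function. The condition was later removed by McCormick~\cite{McC} through a conformal change; see also~\cite{Oro}. We use $\RR_X$ and $\mathcal L_X$ for vector fields, built from the solution, whose $X$--mass vanishes automatically.

In the static case, the functions $1+\psi\pm N$ are $\mathcal L_{\pm2\E}$--harmonic where there is no matter. They give a vector field on each sheet of the double of $M$, in the spirit of~\cite{BM,Mas}. Matter under tension can make $\RR_X$ negative on one sheet. We overcome this by switching to a second pair of fields, along a hypersurface across which the weighted jumps on the two sheets cancel.

The rotating case bears a resemblance to this setting: the wave operator acts on stationary functions as $\mathcal L_X$ with $X=-2\na n$, and $m_X=0$. Analogous to $\RR_X$ are the expressions $K+\dv X-|X|^2$, where $K$ is the Gauss curvature of the orbit surface and $X=-\na u$ or $X=-\na n$. We integrate them along the level sets of $x$, which is the Green's function of that surface with pole at infinity, zero on the horizon and with Neumann condition on the axis. The weights are taken from a Kerr metric.

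Let the subscript $0$ refer to any Kerr metric with the same $b$ as $\mathbf g$ (see Section~\ref{seceq}). In the rest of this section and up to Section~\ref{secproof}, gradients, Laplacians and integrals are the Euclidean ones of $\Pi$, and $A\wedge B=A_1B_2-A_2B_1$. We set
\begin{gather*}
w=n+u\,,\quad W=e^w\,,\quad \beta=e^{u-n}\na\omega\,,\quad U=e^{2\nu}V(\phi)\,,\quad T=|\na\phi|_h^2/2\,,\quad \lambda=W_0'\,,\\
p=u-u_0\,,\quad q=n-n_0\,,\quad s=p+q\,,\quad k=\nu-\nu_0\,,\quad \beta_0=(\beta_1,\beta_2)\,,\quad \gamma=\beta-\beta_0=(\gamma_1,\gamma_2)\,.
\end{gather*}

\begin{theorem}\label{thmF}
For every rotating black hole, the function
\begin{align*}
F(\tau)=-\int_{\{x=\tau\}}\Big\{\lambda k'+W_0\Big[&\,p-k+n_0'p'+u_0'q'+\nu_0's'+\tfrac12(\beta_1\gamma_1-\beta_2\gamma_2)\\
&-\pa_\theta(\nu_0+n_0)\,\pa_\theta p-\pa_\theta(\nu_0-n_0)\,\pa_\theta q\Big]\Big\}\,d\theta
\end{align*}
tends to zero both as $\tau\to0^+$ and as $\tau\to+\infty$, and
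\begin{equation}\label{Fprime}
F'(\tau)=\int_{\{x=\tau\}}\big[W_0\mathcal Q+\lambda(U+T)+2W_0\nu_0'U\big]\,d\theta\,,
\end{equation}
where
$$\mathcal Q=n_0'|\na p|^2+u_0'|\na q|^2+\nu_0'|\na s|^2+\tfrac14(n_0'-3u_0')|\gamma|^2+\beta_1\na p\cdot\gamma-\tfrac12\beta_2\na(q-p)\wedge\gamma\,.$$
\end{theorem}

The formula is exact, with no cubic remainder. It is related to the scaling identities of~\cite{Heu92} and to the virial identities of~\cite{BG}. Since $n_0',u_0',\nu_0'$ are positive for slow rotation, only the terms containing $\gamma$ keep $F$ from being monotone. We control their integral by means of the level sets of the drift--harmonic function $\omega_0$ and of its conjugate.

Section~\ref{seceq} collects the field equations and the properties of the Kerr metrics that we need. Theorem~\ref{thmF} is proved in Section~\ref{secF}, and $\gamma$ is estimated in Section~\ref{seclevel}. Sections~\ref{secproof} and~\ref{secstat} contain the proofs of Theorems~\ref{thmrot} and~\ref{thmstat}.

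\section{The field equations and the Kerr family}\label{seceq}

\subsection{The field equations.}
We write $A^*=(A_2,-A_1)$ and $\curl A=\dv A^*$, so that $B\cdot A^*=B\wedge A$. For the metric~\eqref{metric}, the components of~\eqref{ES} along the Killing fields are the drift equations (see~\cite{Bar})
\begin{equation}\label{drift}
\Delta n+\na w\cdot\na n=\tfrac12|\beta|^2-U\,,\qquad \Delta u+\na w\cdot\na u=-\tfrac12|\beta|^2-U\,,\qquad \dv(\ell\,\na\omega)=0\,,
\end{equation}
where $\ell=e^{3u-n}$. The restriction of the Ricci tensor to $\Pi$ is
\begin{equation}\label{Ricbase}
-(\Delta\nu+\na\nu\cdot\na w)\,\mathrm{Id}-\na^2w+\na\nu\otimes\na w+\na w\otimes\na\nu-\na u\otimes\na u-\na n\otimes\na n+\tfrac12\beta\otimes\beta\,.
\end{equation}
Its trace equals $2(U+T)$, which gives $\Delta\nu=\na u\cdot\na n+|\beta|^2/4-T$. We arrange these equations, and the fact that $e^{n-u}\beta$ is a gradient, in the quadratic system
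\begin{equation}\label{system}
\begin{aligned}
\Delta(\nu+u)+|\na u|^2+\tfrac14|\beta|^2&=-U-T\,,\\
\Delta(\nu+n)+|\na n|^2-\tfrac34|\beta|^2&=-U-T\,,\\
\Delta w+|\na w|^2&=-2U\,,\\
\dv\beta+2\na u\cdot\beta&=0\,,\\
\curl\beta+\na(n-u)\wedge\beta&=0\,.
\end{aligned}
\end{equation}

Since $\na\omega=0$ on the horizon, $\beta$ and $\ell\na\omega$ are smooth on $\Pi$, and they vanish on the axis. By~\eqref{drift}, the flux of $-\ell\na\omega$ across any graph $x=x(\theta)$ equals its value at infinity, which is $6J\int_0^\pi\sin^3\theta\,d\theta=8J$. An integration by parts then gives
\begin{equation}\label{heat}
\int_\Pi W|\beta|^2=\int_\Pi\ell\,|\na\omega|^2=8\,\Omega J\,.
\end{equation}

\subsection{The Kerr family.}
By rescaling $\mathbf g$ and $V$, we assume from now on that $b=1$. For $a\in\mathbb R$, let $m_0=\sqrt{1+a^2}$, $r=m_0+\cosh x$ and
$$\Sigma=r^2+a^2\cos^2\theta\,,\qquad \mathcal A=(r^2+a^2)^2-a^2\sinh^2\!x\sin^2\theta=\Sigma\sinh^2\!x+2m_0r(r^2+a^2)\,.$$
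The Kerr metric with parameter $a$ is given by
$$e^{2n_0}=\frac{\Sigma\sinh^2\!x}{\mathcal A}\,,\qquad e^{2u_0}=\frac{\mathcal A\sin^2\theta}{\Sigma}\,,\qquad e^{2\nu_0}=\Sigma\,,\qquad\omega_0=\frac{2m_0ar}{\mathcal A}\,.$$
It is Ricci--flat and satisfies Definition~\ref{defrot} with mass $m_0$, $J_0=m_0a$ and $2\Omega_0J_0=m_0-1$. Moreover, $W_0=\sinh x\sin\theta$ and $\lambda=\cosh x\sin\theta$ are harmonic. The functions $p,q,s,k$ are smooth on $\Pi$ and tend to zero at infinity.

The function $W$ vanishes on $\pa\Pi$ and $\Delta W=-2UW\le0$. As $W/W_0\to1$, the maximum principle gives $W\ge cW_0$ for every $c<1$, hence
\begin{equation}\label{spos}
s=\log(W/W_0)\ge0\,.
\end{equation}

Below, $C$ denotes a positive universal constant, and $A\approx B$ means $B/C\le A\le CB$.

\begin{lemma}\label{kerr}
There is $a_1>0$ such that, for $0\le a\le a_1$,
$$n_0'\approx\frac1{\sinh x}\,,\quad u_0'\approx\nu_0'\approx\tanh x\,,\quad \ell_0\approx\frac{r^4\sin^3\theta}{\sinh x}\,,\quad -\omega_0'\approx|\na\omega_0|\approx\frac{a\sinh x}{r^4}\,,$$
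and $|\beta_1|\le C$, $|\beta_2|\le C\tanh x$.
\end{lemma}

\begin{proof}
We have $r\ge2$ and $\sinh^2\!x=r^2-2m_0r+a^2$. So $\Sigma/r^2-1$ and $\mathcal A/r^4-1$ are polynomials in $1/r$ and $\cos^2\theta$ with coefficients $O(a^2)$. For small $a$, it follows that $\pa_ru_0\approx\pa_r\nu_0\approx1/r$ and $-\pa_r\omega_0\approx a/r^4$. From $e^{2n_0}=1-2m_0r(r^2+a^2)/\mathcal A$ we get $\pa_re^{2n_0}\approx1/r^2$. Finally,
$$|\pa_\theta\omega_0|=4m_0a^3r\sinh^2\!x\,|\sin\theta\cos\theta|/\mathcal A^2\le Ca\sinh^2\!x/r^7\,.$$
The claims follow, since $\pa_x=\sinh x\,\pa_r$, $\ell_0=e^{4u_0}/W_0$ and $\beta_0=e^{2u_0}\na\omega_0/W_0$.
\end{proof}

\section{A comparison formula}\label{secF}

\begin{proof}[Proof of Theorem~\ref{thmF}]
We divide the proof into three steps.

\smallskip\noindent\textbf{Step 1.} \emph{A linear combination of the equations.}\\
Subtracting from~\eqref{system} the same system for the Kerr metric, we find
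\begin{align*}
\Delta(k+p)+2\na u_0\cdot\na p+\tfrac12\beta_0\cdot\gamma&=-|\na p|^2-\tfrac14|\gamma|^2-U-T\,,\\
\Delta(k+q)+2\na n_0\cdot\na q-\tfrac32\beta_0\cdot\gamma&=-|\na q|^2+\tfrac34|\gamma|^2-U-T\,,\\
\Delta s+2\na w_0\cdot\na s&=-|\na s|^2-2U\,,\\
\dv\gamma+2\na u_0\cdot\gamma+2\na p\cdot\beta_0&=-2\na p\cdot\gamma\,,\\
\curl\gamma+\na(n_0-u_0)\wedge\gamma+\na(q-p)\wedge\beta_0&=-\na(q-p)\wedge\gamma\,.
\end{align*}
We multiply these equations by $W_0n_0'$, $W_0u_0'$, $W_0\nu_0'$, $W_0\beta_1/2$, $-W_0\beta_2/2$, respectively, and add them. Since $W_0(n_0'+u_0')=\lambda$, the right--hand sides give minus the integrand in~\eqref{Fprime}. As $\lambda$ is harmonic, the left--hand sides give
$$\dv Z-j_\gamma\cdot\gamma-j_p\cdot\na p-j_q\cdot\na q\,,$$
where
\begin{align*}
Z&=\lambda\na k-k\na\lambda+W_0\big(n_0'\na p+u_0'\na q+\nu_0'\na s+\tfrac12\beta_1\gamma-\tfrac12\beta_2\gamma^*\big)\,,\\
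2j_\gamma&=\na(W_0\beta_1)+\big(\na(W_0\beta_2)\big)^*-W_0\big[(n_0'-3u_0')\beta_0+2\beta_1\na u_0+\beta_2\big(\na(n_0-u_0)\big)^*\big]\,,\\
j_p&=\na\big(W_0(n_0'+\nu_0')\big)-W_0\big[2n_0'\na u_0+2\nu_0'\na w_0+\beta_1\beta_0+\tfrac12\beta_2\beta_0^*\big]\,,\\
j_q&=\na\big(W_0(u_0'+\nu_0')\big)-W_0\big[2u_0'\na n_0+2\nu_0'\na w_0-\tfrac12\beta_2\beta_0^*\big]\,.
\end{align*}

\smallskip\noindent\textbf{Step 2.} \emph{We have $j_\gamma=0$, $j_p=-(\na K_p)^*$ and $j_q=-(\na K_q)^*$, where $K_p=W_0\pa_\theta(\nu_0-u_0)$ and $K_q=W_0\pa_\theta(\nu_0-n_0)$.}\\
Only the Kerr metric appears in this step, so we drop the subscript $0$ and write derivatives as subscripts. Using $\na W=W(\na n+\na u)$ and the last two equations in~\eqref{system},
$$2j_\gamma=W\big(\dv\beta+2\na u\cdot\beta\,,\,-\curl\beta-\na(n-u)\wedge\beta\big)=0\,.$$
The two components of $\big(j_q+(\na K_q)^*\big)/W$ are
\begin{gather*}
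\Delta(\nu+u)+w_x(u_x-\nu_x)-2u_xn_x-w_{\theta\theta}+w_\theta(\nu_\theta-n_\theta)+\tfrac12\beta_2^2\,,\\
w_{x\theta}-\nu_xw_\theta-\nu_\theta w_x+u_xu_\theta+n_xn_\theta-\tfrac12\beta_1\beta_2\,.
\end{gather*}
By~\eqref{Ricbase}, the second one is $-\Ric_{x\theta}=0$. By the first equation in~\eqref{system}, the first one is
$$-w_{\theta\theta}+\nu_\theta w_\theta-\nu_xw_x-\na u\cdot\na n-u_\theta^2-n_\theta^2+\tfrac14(\beta_2^2-\beta_1^2)=\Ric_{\theta\theta}=0\,.$$
The components of $\big(j_p+(\na K_p)^*\big)/W$ are obtained by exchanging $u$ and $n$ and replacing the term $\beta_2^2/2$ with $-\beta_1^2-\beta_2^2/2$. By the second equation in~\eqref{system}, they are again $\Ric_{\theta\theta}$ and $-\Ric_{x\theta}$.

\smallskip\noindent\textbf{Step 3.} \emph{The boundary terms.}\\
By Step 2, $j_p\cdot\na p=\dv\big(K_p(\na p)^*\big)$, and likewise for $q$. So the integrand in~\eqref{Fprime} is $-\dv Y$, with
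$$Y=Z-K_p(\na p)^*-K_q(\na q)^*-\big(\na(p\,\pa_\theta W_0)\big)^*\,,$$
the last summand being divergence free. The field $Y$ is smooth on $\Pi$ and its first component is the expression in braces in the definition of $F$. On the axis, $K_q=0$, $K_p=-\pa_\theta W_0$ and $k=p$, hence
$$Y_2=-k\,\pa_\theta\lambda-p'\pa_\theta W_0+(p\,\pa_\theta W_0)'=0\,.$$
This proves~\eqref{Fprime}. On the horizon, $W_0=k'=p'=0$, so $F(0)=0$. At infinity, $p$, $k$ and $-q$ all equal $(m-m_0)/\mathsf r+o(\mathsf r^{-1})$. Moreover, $u_0',\nu_0'\to1$, while $n_0'$, $\pa_\theta\nu_0$, $\pa_\theta n_0$ tend to zero and $\beta_0,\gamma=O(\mathsf r^{-2})$. Thus $\lambda k'\to-(m-m_0)\sin\theta$ and $W_0u_0'q'\to(m-m_0)\sin\theta$, and the other terms tend to zero. Hence $F(\tau)\to0$. This cancellation is the identity $m_X=0$ for $X=-2\na n$.
\end{proof}

We measure the distance from the Kerr metric with parameter $a$ by
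$$\D=\D_a=\int_\Pi\lambda\,\big(|\na p|^2+\tanh^2\!x\,|\na s|^2+U+T\big)\,.$$

\begin{proposition}\label{coercive}
If $0\le a\le a_1$, then $\D\le C\int_\Pi W_0|\gamma|^2<+\infty$.
\end{proposition}

\begin{proof}
The function $W_0\mathcal Q$ is integrable, by the asymptotic conditions. Since $|\na p|^2\le2|\na q|^2+2|\na s|^2$ and $\sin\theta+\lambda\tanh^2\!x\approx\lambda$, Lemma~\ref{kerr} gives
$$W_0\big(n_0'|\na p|^2+u_0'|\na q|^2+\nu_0'|\na s|^2\big)\ge\lambda\big(|\na p|^2+\tanh^2\!x\,|\na s|^2\big)/C\,.$$
As $q-p=s-2p$, the remaining part of $\mathcal Q$ is at least $-C|\gamma|^2-C(|\na p|+\tanh x\,|\na s|)|\gamma|$. We conclude by Young's inequality, the bound $W_0\le\lambda$ and $\int_0^\infty F'=0$.
\end{proof}

\section{The level sets of the frame--dragging potential}\label{seclevel}

The functions $\omega$ and $\omega_0$ solve divergence form equations whose coefficients have ratio $\ell/\ell_0=e^{4p-s}$. The quantity $\D$ gives no pointwise control of this ratio. It does control it on most level curves of $\omega_0$ and of its conjugate function, and this turns out to be enough. The argument combines the classical length--area method with the hypercircle method of Prager and Synge~\cite{PS}.

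\begin{proposition}\label{stability}
Assume that $\Omega,J>0$ and that $\Omega_0J_0=\Omega J$, with $0<a\le a_1$. Then
$$\int_\Pi W_0|\gamma|^2\le C\,\Omega J\,\D\,.$$
\end{proposition}

\begin{proof}
Let $\ff=\ell^{1/2}\na\omega$ and $\ff_0=\ell_0^{1/2}\na\omega_0$. By~\eqref{heat}, their norms in $L^2(\Pi)$ satisfy $\|\ff\|^2=\|\ff_0\|^2=H$, where $H=8\Omega J$. Moreover,
\begin{equation}\label{gammaf}
W_0^{1/2}\gamma=e^{-s/2}\ff-\ff_0\,.
\end{equation}
By~\eqref{spos}, the integral in the statement is at most $4H$, so we may assume that $\D\le1$.

Let $\xi=\omega_0/\Omega_0$, and define $\eta$ by $8J_0\na\eta=(\ell_0\na\omega_0)^*$ and $\eta=0$ on $\{\theta=0\}$. Then $\eta=1$ on $\{\theta=\pi\}$, the gradients of $\xi$ and $\eta$ are orthogonal and, by Lemma~\ref{kerr},
\begin{equation}\label{xieta}
-\xi'\approx|\na\xi|\approx r^{-4}\sinh x\,,\qquad \pa_\theta\eta\approx|\na\eta|\approx\sin^3\theta\,.
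\end{equation}
So, for values in $(0,1)$, the level curves $\Gamma_\eta$ of $\eta$ are graphs over $x\in[0,+\infty)$ and the level curves $L_\xi$ of $\xi$ are graphs over $\theta\in[0,\pi]$, all with slope at most $C$. Along $\Gamma_\eta$, the function $\xi$ decreases strictly from $1$ to $0$. Hence $(\xi,\eta)$ maps the interior of $\Pi$ diffeomorphically onto $(0,1)^2$, and
$$d\mu=H^{-1}|\ff_0|^2\,dx\,d\theta=|\na\xi|\,|\na\eta|\,dx\,d\theta=d\xi\,d\eta$$
is a product probability measure.

Let $\Lambda=1-\log\sin\theta$. For $\zeta\in C^1([0,\pi])$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{oneD}
\zeta(\theta)^2\le C\Lambda(\theta)\bigg[\int_0^\pi(\pa_\theta\zeta)^2\sin\theta\,d\theta+\Big(\int_{\pi/3}^{2\pi/3}|\zeta|\,d\theta\Big)^2\bigg]\,.
\end{equation}
We will also use that $\Lambda e^{c\sqrt\Lambda}$ is integrable on $(0,\pi)$ for every $c$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $\int(e^s-1)\,d\mu\le C\D$.}\\
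The third equation in~\eqref{system} reads $\dv(W_0^2\na s)=-W_0^2(|\na s|^2+2U)$. Thus $\bar s(\tau)=\int_0^\pi s(\tau,\theta)\sin^2\theta\,d\theta$ satisfies
$$-\sinh^2\!\tau\;\bar s'(\tau)=\int_{\{x<\tau\}}W_0^2(|\na s|^2+2U)\,.$$
Integrating from infinity, we get for $\tau\ge1$
$$\bar s(\tau)\le C\int_\Pi e^{-2x}W_0^2(|\na s|^2+2U)\le C\D\,.$$
Choose $\tau_*\in[1,2]$ with $\int_{\{x=\tau_*\}}|\na s|^2\sin\theta\,d\theta\le C\D$. On this line, $0\le s\le C\sqrt{\D\Lambda}$, by~\eqref{oneD} and $\D\le1$. Since $e^s-1\le s+s^2e^s$, the nonnegative function
$$\Phi(\tau)=\int_{\{x=\tau\}}(W-W_0)\sin\theta\,d\theta=\sinh\tau\int_{\{x=\tau\}}(e^s-1)\sin^2\theta\,d\theta$$
satisfies $\Phi(\tau_*)\le C\D$. As $W-W_0$ is superharmonic and vanishes on $\pa\Pi$, we have $\Phi''\le\Phi$ and $\Phi(0)=0$. It follows that $\Phi/\sinh\tau$ and $e^{-\tau}(\Phi'+\Phi)$ are nonincreasing. The latter tends to zero at infinity, so $e^\tau\Phi$ is nondecreasing. Hence $\Phi(\tau)\le Ce^\tau\Phi(\tau_*)\le Ce^\tau\D$ for every $\tau\ge0$ and, by~\eqref{xieta},
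$$\int(e^s-1)\,d\mu\le C\int_0^\infty e^{-4\tau}\Phi(\tau)\,d\tau\le C\D\,.$$

\smallskip\noindent\textbf{Step 2.} \emph{There are a union $G_1$ of curves $\Gamma_\eta$ and a union $G_2$ of curves $L_\xi$ such that
$$\ff_1=\mathbf 1_{G_1}e^{s/2-2p}\,\ff_0\,,\qquad\ff_2=\mathbf 1_{G_2}e^{2p-s/2}\,\ff_0$$
satisfy $\|\ff_i-\ff_0\|^2\le CH\D$.}\\
Let $M_1(\eta)=\sup_{\Gamma_\eta}|p|$. Since $p$ vanishes at infinity, $M_1^2\le C\int_{\Gamma_\eta}e^x|\na p|^2dx$. By the coarea formula and~\eqref{xieta},
$$\int p^2\,d\mu\le\int_0^1M_1^2\,d\eta\le C\int_\Pi e^x\sin^3\theta\,|\na p|^2\le C\D\,.$$
Let $M_2(\xi)=\sup_{L_\xi}|p|/\sqrt\Lambda$. Along $L_\xi$ we have $d\eta\approx\sin^3\theta\,d\theta$. Applying~\eqref{oneD} on each of these curves, and then the coarea formula,
$$\int_0^1M_2^2\,d\xi\le C\int_\Pi|\na\xi|\sin\theta\,|\na p|^2+C\int p^2\,d\mu\le C\D\,.$$
We set $G_i=\{M_i\le1\}$, so that $1-\mu(G_i)\le C\D$. Since $(1-e^{-s/2})^2\le(e^{s/2}-1)^2\le e^s-1$, we have
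\begin{align*}
(e^{s/2-2p}-1)^2&\le CM_1^2+C(e^s-1)&&\text{on }G_1\,,\\
(e^{2p-s/2}-1)^2&\le CM_2^2\,\Lambda e^{4\sqrt\Lambda}+C(e^s-1)&&\text{on }G_2\,.
\end{align*}
Integrating with respect to $\mu$ and using Step 1, we obtain the claim.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}\\
Write $\mu_i=\mu(G_i)$. The function $\omega$ drops by $\Omega$ along each $\Gamma_\eta$, the flux of $-\ell\na\omega$ across each $L_\xi$ is $8J$, and $\mu$ is a product measure. By the coarea formula,
\begin{gather*}
\langle\ff_1,\ff\rangle=\int_{G_1}\ell_0\na\omega_0\cdot\na\omega=8J_0\Omega\,\mu_1\,,\qquad \langle\ff_2,\ff\rangle=\int_{G_2}\ell\,\na\omega\cdot\na\omega_0=8J\Omega_0\,\mu_2\,,\\
\langle\ff_1,\ff_2\rangle=H\mu(G_1\cap G_2)=H\mu_1\mu_2\,.
\end{gather*}
Thus $\langle\ff_1,\ff_2\rangle\|\ff\|^2=\langle\ff_1,\ff\rangle\langle\ff_2,\ff\rangle$. This says that the components $\ff_1^\perp,\ff_2^\perp$ orthogonal to $\ff$ are orthogonal to each other, hence $\|\ff_1^\perp\|\le\|\ff_1-\ff_2\|$. Write $\ff_1=c\,\ff+\ff_1^\perp$, where $c\ge0$. By Step 2, $\|\ff_0-c\,\ff\|^2\le CH\D$. Since $\ff$ and $\ff_0$ have the same norm, $|1-c|\,\|\ff\|\le\|\ff_0-c\,\ff\|$, and so $\|\ff-\ff_0\|^2\le CH\D$. Finally, by~\eqref{gammaf} and Step 1,
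\[\int_\Pi W_0|\gamma|^2\le2\|\ff-\ff_0\|^2+2H\int(1-e^{-s/2})^2\,d\mu\le CH\D\,.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thmrot}}\label{secproof}

The hypothesis compares $\Omega J$ with $m$, while our normalization is $b=1$. We first relate the two scales.

\begin{lemma}\label{massbound}
Every rotating black hole with $b=1$ satisfies $\D_0\le C\,\Omega J$ and $m\le C(1+\Omega J)$.
\end{lemma}

\begin{proof}
We take $a=0$, so that $\gamma=\beta$. The first bound follows from Proposition~\ref{coercive}, \eqref{heat} and~\eqref{spos}. Let $\chi=\chi(x)$ be a fixed cut--off function, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. By~\eqref{drift},
$$\dv(\chi W_0\na n)=W_0\chi'n'+\chi W_0\big(\tfrac12|\beta|^2-U-\na s\cdot\na n\big)\,.$$
The integral of the left--hand side is $2m$. Since $n=n_0+s-p$ and $W_0|\na n_0|^2=\sin\theta/\sinh x$, the integral of the right--hand side is at most $C(1+\D_0+\Omega J)$.
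\end{proof}

If $\Omega J=0$, we set $a=0$, and $\D_a=0$ by the lemma. Otherwise, changing $\varphi$ into $-\varphi$ if necessary, we assume that $\Omega,J>0$. The hypothesis and the lemma give $\Omega J\le C\varepsilon_0(1+\Omega J)$, hence $\Omega J\le C\varepsilon_0$ when $\varepsilon_0$ is small. We define $a>0$ by $\sqrt{1+a^2}=1+2\Omega J$. Then $\Omega_0J_0=\Omega J$, and $a\le a_1$ for small $\varepsilon_0$. Propositions~\ref{coercive} and~\ref{stability} yield
$$\D_a\le C\,\Omega J\,\D_a\le C\varepsilon_0\,\D_a<+\infty\,.$$
If $C\varepsilon_0<1$, we again get $\D_a=0$.

In both cases $U=T=0$, so $\phi$ is constantly equal to a zero of $V$. The functions $p$ and $s$ are constant, hence zero, so that $u=u_0$ and $n=n_0$. Also $\gamma=0$, by~\eqref{heat} or Proposition~\ref{stability}, which gives $\omega=\omega_0$. Finally, $k$ is harmonic, vanishes on the axis and at infinity, and has $k'=0$ on the horizon. So $k=0$ and $\mathbf g$ is the Kerr metric.\qed

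\begin{remark}\label{allspin}
For $a=0$ we have $u_0'=\tanh(x/2)\le1$. Then Theorem~\ref{thmF}, \eqref{heat} and~\eqref{spos} give, with no restriction on the rotation,
$$b\int_\Pi(U+T)\cosh x\sin\theta\,dx\,d\theta\le6\,\Omega J\,.$$
So the energy of any scalar hair is bounded by the rotational energy of the black hole. To exclude hair for all rotations by this method, one would have to absorb the term $(n_0'-3u_0')|\gamma|^2/4$ of $\mathcal Q$, which is negative far from the horizon, without the small factor $\Omega J$.
\end{remark}

\section{Proof of Theorem~\ref{thmstat}}\label{secstat}

The notation of this section is independent of Sections~\ref{seceq}--\ref{secproof}, and all operators refer to $(M,g)$. For a vector field $X$, a function $f$ and a positive function $u$, direct computations give
\begin{gather}
8|\na f|^2+\RR f^2+2\dv(f^2X)=8\,|\na f+fX/4|^2+\RR_Xf^2=:D_X(f)\,,\label{square}\\
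\RR_{X-4\na\log u}=\RR_X-8\,\mathcal L_Xu/u\,.\label{gauge}
\end{gather}
A \emph{test pair} is a pair $f=(f_+,f_-)$ of Lipschitz functions on $M$, equal to each other on $\pa M$, such that $f=(1,0)$ far out in the asymptotically flat end and $f=(0,0)$ outside the union of this end and a compact set. If $\pa M$ is empty, we require $f_-=0$. We set
$$\I(f)=\sum_\pm\int_M\big(8|\na f_\pm|^2+\RR f_\pm^2\big)\,.$$
The next lemma is a variational form of the positive mass theorem on the double of $M$. It is a variant of the arguments in~\cite{Bray,McC,Bi} and is proved in Appendix~\ref{app}.

\begin{lemma}\label{PMT}
We have $\inf\I\le16\pi m$. Some minimizing sequence $f^j$ converges almost everywhere, with its gradient, to a pair $f$ which is continuous on $M$ and smooth in the interior. This pair satisfies $0<f_+\le1$, with $f_+=f_-$ on $\pa M$, and $f_+\to1$, $f_-=O(|y|^{-1})$ in the asymptotically flat end. If $\pa M$ is not empty, then $f_->0$. If $\inf\I=16\pi m$, then $f_\pm^4g$ is flat whenever $f_\pm>0$, and $f_+<1$ unless $m=0$.
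\end{lemma}

The hypotheses of Theorem~\ref{thmstat} are invariant under a change of sign of $(\psi,\sigma,Q)$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $m\ge|Q|$, and equality implies conclusion $(2)$.}\\
We assume in this step that $Q\ge0$. The fields $X^0_\pm=\mp2\E$ have $\RR_{X^0_\pm}=16\pi(\rho\mp\sigma)\ge0$. Setting $D^0(f)=\sum_\pm D_{X_\pm^0}(f_\pm)\ge0$ and integrating~\eqref{square}, we get $\I(f^j)=16\pi Q+\int D^0(f^j)$. Hence $m\ge Q$, the known mass--charge inequality.

Let $m=Q$. Then $\inf\I=16\pi m$ and $\int D^0(f^j)\to0$, so $\sigma=\rho$ and $\na f_\pm=\pm f_\pm\E/2$. The product $f_+f_-$ is constant, hence zero, so $\pa M$ is empty. By~\eqref{EM}, the function $\zeta=N/f_+^2$ satisfies $\dv(f_+^4\na\zeta)=4\pi PNf_+^2\le0$. With $\eta_j=f^j_+/f_+$, this gives
$$\dv(\eta_j^2f_+^4\na\log\zeta)\le2f_+^4|\na\eta_j|^2-\tfrac12\eta_j^2f_+^4|\na\log\zeta|^2\,.$$
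The flux at infinity vanishes, since $\na\log\zeta=\na N/N-\E=o(|y|^{-2})$. Moreover, $f_+^4|\na\eta_j|^2\le D^0(f^j)$. By Fatou's lemma $\zeta$ is constant, that is, $N=f_+^2$. Therefore $\E=\na N/N$, $\psi=N-1$ and $N^2g$ is flat. By~\eqref{EM} and~\eqref{EMRic}, the Ricci tensor of $N^2g$ is $8\pi(S-Pg)$, hence $S=0$.

\smallskip
From now on, $m>|Q|$. We set
$$u_\pm=1+\psi\pm N\,,\qquad\K=\na N-(1+\psi)\E\,,\qquad\text{so that}\qquad\na u_\pm=\pm(u_\pm\E+\K)\,.$$
The set $\{u_->0\}$ contains the far part of the asymptotically flat end. On this set we define
$$X^1_\pm=\pm2\E-4\na\log u_\pm=X^0_\pm\mp4\K/u_\pm\,,\qquad z=z(f)=f_+^2/u_+-f_-^2/u_-$$
and $D^1(f)=\sum_\pm D_{X^1_\pm}(f_\pm)$. By~\eqref{EM}, we have $\mathcal L_{\pm2\E}u_\pm=4\pi N\big(\sigma\pm(\rho+P)\big)$. Then~\eqref{gauge} and $u_+-u_-=2N$ give
\begin{equation}\label{RX1}
\sum_\pm\RR_{X^1_\pm}f_\pm^2=16\pi\Big[\frac{u_-}{u_+}(\rho+\sigma)f_+^2+\frac{u_+}{u_-}(\rho-\sigma)f_-^2-2NPz\Big]\,.
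\end{equation}
So $D^1(f)\ge0$ on $G(f)=\{u_->0,\ z>0\}$.

\smallskip\noindent\textbf{Step 2.} \emph{Every test pair satisfies
$$\I(f)\ge16\pi m+\int_{G(f)}D^1(f)+\int_{M\setminus G(f)}D^0(f)\,.$$}
Let $\chi_\epsilon$ be smooth, equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on $[2\epsilon,+\infty)$, with $0\le\chi_\epsilon'\le2/\epsilon$. Let $z^+=\max\{z,0\}$. The field
$$Z=-2(f_+^2-f_-^2)\,\E-4\chi_\epsilon(u_-)\,z^+\K$$
is locally Lipschitz on $M$ and vanishes on $\pa M$. Its first summand is $\sum f_\pm^2X^0_\pm$, and $\sum f_\pm^2(X^1_\pm-X^0_\pm)=-4z\K$. Setting $\vartheta=\chi_\epsilon(u_-)\mathbf 1_{G(f)}$, identity~\eqref{square} gives, almost everywhere,
$$\sum_\pm\big(8|\na f_\pm|^2+\RR f_\pm^2\big)+2\dv Z=\vartheta D^1+(1-\vartheta)D^0-8\chi_\epsilon'(u_-)\,z^+g(\K,\na u_-)\,.$$
Since $\K=-\na u_--u_-\E$ and $z^+u_-\le f_+^2$, the last term is at least
$$-2\chi_\epsilon'(u_-)\,z^+u_-^2|\E|^2\ge-8f_+^2|\E|^2\,\mathbf 1_{\{0<u_-\le2\epsilon\}}\,.$$
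We integrate over $M\setminus\{|y|>L\}$, let $\epsilon\to0$, and then let $L\to+\infty$. The fluxes of $\E$ and $\K$ tend to $4\pi Q$ and $4\pi(m-Q)$, and $z\to1/2$. So the flux of $2Z$ tends to $-16\pi m$, and the claim follows.

\smallskip
Hence $\inf\I=16\pi m$. From now on, $f$ is the limit pair of Lemma~\ref{PMT}. By Fatou's lemma,
\begin{equation}\label{eq}
D^1(f)=0\ \text{ on }\{u_->0,\ z>0\}\,,\qquad D^0(f)=0\ \text{ on }\{u_->0,\ z<0\}\,.
\end{equation}
The same holds with the opposite sign of $\psi$, that is, with $v_\pm=1-\psi\pm N$, $\bar\K=\K+2\E$ and $\bar z=f_+^2/v_+-f_-^2/v_-$ in place of $u_\pm$, $\K$, $z$. The open set where $N,u_-,v_-,z,\bar z$ are all positive contains the far part of the asymptotically flat end. Let $\mathcal W$ be its component containing that part.

\smallskip\noindent\textbf{Step 3.} \emph{On $\mathcal W$ we have $\rho=\sigma=0$ and, for some constant $c\ge0$,
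\begin{equation}\label{rel}
4f_+^2=u_+v_+\,,\quad4f_-^2=c\,u_-v_-\,,\quad(m+Q)\,u_+u_-=(m-Q)\,v_+v_-\,,\quad(m+Q)\,\K=(m-Q)\,\bar\K\,.
\end{equation}}
By~\eqref{RX1} and~\eqref{eq} for both signs, $\rho\pm\sigma=0$ and
\begin{equation}\label{grad}
\na f_\pm=\pm f_\pm\big(\E/2+\K/u_\pm\big)=\pm f_\pm\big(-\E/2+\bar\K/v_\pm\big)\,.
\end{equation}
Adding the two expressions, we get $2\na f_\pm=f_\pm\na\log(u_\pm v_\pm)$, whence the first two identities. Equating them for $f_+$, and using $2\E=\bar\K-\K$ and $u_++v_-=v_++u_-=2$, we get $\K/(u_+u_-)=\bar\K/(v_+v_-)$. Since $\na(u_+u_-)=-2N\K$ and $\na(v_+v_-)=-2N\bar\K$, the ratio $u_+u_-/(v_+v_-)$ is constant. Its value is read off at infinity.

\smallskip\noindent\textbf{Step 4.} \emph{The boundary of $M$ is not empty.}\\
Assume the contrary, so that $f_-=0$. At a boundary point of $\mathcal W$, one of $u_-,v_-$ vanishes, hence both do, by~\eqref{rel}. There $N=1$, $\psi=0$ and $f_+=1$, against Lemma~\ref{PMT}. So $\mathcal W=M$ and $|\psi|<1-N$. The third identity in~\eqref{rel} reads $2m\psi=-Q(1+\psi^2-N^2)$, so $|\psi|\le|Q|/m$ and $4f_+^2\ge1-Q^2/m^2$. Then $f_+^4g$ is complete and flat, with an asymptotically flat end, hence it is Euclidean and $M$ has no other end. The positive function $u_-$ tends to zero at infinity and satisfies $\mathcal L_{-2\E}u_-=0$, since $P=0$ by~\eqref{RX1} and~\eqref{eq}. This contradicts the maximum principle.

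\smallskip\noindent\textbf{Step 5.} \emph{Conclusion.}\\
Let $\bar g=f_+^4g$ and $\zeta=(f_+/f_-)^2$, which is not constant. Both $\bar g$ and $\zeta^{-2}\bar g$ are flat, so the conformal change of the Ricci tensor gives $2\zeta\,\bar\na^2\zeta=|\bar\na\zeta|^2\,\bar g$. Hence $|\bar\na\zeta|^2/\zeta$ is a positive constant. So, for some $r_0>0$, the function $r=r_0f_+/f_-$ satisfies
\begin{equation}\label{cone}
|\bar\na r|_{\bar g}=1\,,\qquad\bar\na^2r^2=2\bar g\,.
\end{equation}

Suppose that $\mathcal W$ has a boundary point $o$ in the interior of $M$. Since $f_->0$, both $u_-$ and $v_-$ are positive at $o$, by~\eqref{rel}. By symmetry, we may assume that $z(o)=0$. By~\eqref{grad}, the gradient at $o$ of $\log\big(f_+^2u_-/(f_-^2u_+)\big)$ is $(1/u_++1/u_-)\K$. If $\K(o)\ne0$, then $o$ is a limit of points where $z<0$. At these points $\na f_+=f_+\E/2$, by~\eqref{eq}, which is incompatible with~\eqref{grad} at $o$. So $\K(o)=0$. Then $\bar\K$, $\E$ and $\na f_\pm$ vanish at $o$, by~\eqref{rel} and~\eqref{grad}, contradicting~\eqref{cone}.

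Thus $\mathcal W$ is the interior of $M$, and evaluating~\eqref{rel} on $\pa M$ gives $c=1$. Then $N=f_+^2-f_-^2$, so $r\ge r_0$, with equality exactly on $\pa M$. As in Step 4, $\bar g$ is complete. By~\eqref{cone}, the gradient flow of $r$ identifies $(M,\bar g)$ with a truncated flat cone over $\pa M$. Its end is asymptotically flat, so it is the exterior of a ball in $\mathbb R^3$, with radial coordinate $r$.

Let $\kappa=\sqrt{m^2-Q^2}$. By~\eqref{rel}, $|y|f_-\to\kappa/2$ at infinity, so $r_0=\kappa/2$. Again by~\eqref{rel},
$$u_+u_-=4(m-Q)f_+f_-/\kappa\,,\qquad v_+v_-=4(m+Q)f_+f_-/\kappa\,.$$
We insert these values in the identities $u_+u_--v_+v_-=4\psi$ and $u_+u_-+v_+v_-+4f_+^2+4f_-^2=4$, and obtain
$$f_+^{-2}=1+\frac mr+\frac{\kappa^2}{4r^2}\,,\qquad\psi=-\frac{Qf_+^2}{r}\,,\qquad N=f_+^2\Big(1-\frac{\kappa^2}{4r^2}\Big)\,.$$
This is the Reissner--Nordstr\"om solution in isotropic coordinates, and $S=0$ by~\eqref{EMRic}.\qed

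\appendix
\section{Proof of Lemma~\ref{PMT}}\label{app}

We use the positive mass theorem with arbitrary ends~\cite[Theorem 1.5]{LLU}: \emph{if a complete smooth $3$--manifold with $\RR\ge0$ has an end on which $\RR$ is integrable and $g_{ij}-\delta_{ij}\in W^{2,p}_{-q}$, with $p>3$ and $q>1/2$, then the ADM mass of that end is nonnegative.}

Let $(\widehat M,\widehat g)$ be the double of $(M,g)$, or $(M,g)$ itself if $\pa M$ is empty. The metric $\widehat g$ is complete, has $\RR\ge0$, and is of class $C^2$ because $\pa M$ is totally geodesic. We regard test pairs as functions on $\widehat M$. Fix a compact neighborhood $K$ of $\pa M$, as large as we like. Let $h$ be a $C^2$ metric equal to $\widehat g$ outside $K$, with $\delta=\|h-\widehat g\|_{C^2}$ small, and let $\I_h$ be the corresponding quadratic form.

For a compactly supported function, the Sobolev and Poincar\'e inequalities bound the $L^6$ norm on the asymptotically flat ends, and the $L^2$ norm on any compact set, by the $L^2$ norm of the gradient. So, for small $\delta$, the forms $\I_h$ define uniformly equivalent norms on such functions. Minimizing sequences of test functions for $\I_h$ are therefore Cauchy, and converge to a solution $f^h$ of $-8\Delta_hf^h+\RR_hf^h=0$. Taking absolute values in the sequence and using the strong maximum principle, we get $f^h>0$. For $f=f^{\widehat g}$, truncation gives $f\le1$. As $f$ is subharmonic, either $f<1$, or $f\equiv1$ and $\I(f)=0$.

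By the standard asymptotic theory~\cite{Bart}, $f^h=1-c/|y|+o_1(|y|^{-1})$ on the distinguished end, with $f^h-1\in W^{2,p}_{-q}$ for all $p<+\infty$ and $q<1$, while $f^h=O(|y|^{-1})$ on its mirror image. Multiplying the equation by a test function and integrating by parts, we find $\I_h(f^h)=32\pi c$.

Let $h$ be smooth. Choose $\chi\in C_c^\infty(\widehat M)$ with $\chi\ge\max\{-\RR_h,0\}$, and let $v\ge0$ be the solution of $-8\Delta_hv+\RR_hv=\chi$ obtained by minimizing $\I_h(v)-2\int\chi v$. For $\epsilon>0$, the metric
$$\Big(\frac{f^h+\epsilon(1+v)}{1+\epsilon}\Big)^4h$$
is complete and has nonnegative scalar curvature, so its mass is nonnegative. As $\epsilon\to0$, this mass tends to $m-2c$. Hence $\I_h(f^h)\le16\pi m$. By the equations satisfied by $f$ and $f^h$,
$$\I_h(f)-\I_h(f^h)=\I_h(f-f^h)=(\I_h-\I)(f,f-f^h)\le C_K\delta\;\I_h(f-f^h)^{1/2}\,,$$
where we used the associated bilinear forms and $C_K$ does not depend on $h$. Therefore
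$$\I_h(f)\le16\pi m+C_K^2\delta^2\,.$$
By approximation, this also holds when $h$ is only $C^2$. The choice $h=\widehat g$ gives $\I(f)\le16\pi m$. If equality holds, the first variation of $h\mapsto\I_h(f)$ at $\widehat g$ vanishes. Since $\I_h(f)-\I(f)$ is the difference of the Einstein--Hilbert actions of $f^4h$ and $f^4\widehat g$ on $K$, the metric $f^4\widehat g$ is Ricci--flat, hence flat.\qed

\end{document}
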